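# A short proof of Tian's theorem for Grassmannian embeddings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar, Coman, Liu and Marinescu determined the $C^\infty$ asymptotics of the Chern forms pulled back by the Kodaira maps of $L^p\otimes E$. Their proofs quote the asymptotic expansion of the Bergman kernel. We give a short proof whose only non-elementary input is Hörmander's $L^2$ estimate. Up to a negligible error, the induced metric is a Schur complement $A-B^*D^{-1}B$ on a Hilbert space that does not depend on the base point. A Taylor expansion of fixed order then controls all its derivatives at once.

## 1. Introduction

Let $(X,\omega)$ be a compact Hermitian manifold of dimension $n$. Let $(L,h^L)$ be a positive line bundle and $(E,h^E)$ a Hermitian holomorphic vector bundle of rank $r\ge1$ on $X$. Give $V_p=H^0(X,L^p\otimes E)$ the $L^2$ inner product defined by these metrics and by $dv=\omega^n/n!$.

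When $V_p$ generates every fibre, the Kodaira map $\Phi_p:X\to\mathbb G(r,V_p^*)$ sends $x$ to the annihilator of $\{S\in V_p:S(x)=0\}$. Let $\mathcal T$ be the universal bundle on this Grassmannian, with the metric induced by $V_p^*$. Put
$$\alpha=c_1(L,h^L),\qquad b=\alpha^n/\omega^n .$$

**Theorem 1.** *The map $\Phi_p$ is defined for large $p$. For $0\le k\le r$ and every $\ell\in\mathbb N$, in the norm of $C^\ell(X)$,*
$$
\frac1{p^k}\,\Phi_p^*c_k(\mathcal T^*,h^{\mathcal T^*})
=\binom rk\alpha^k+\frac1p\binom{r-1}{k-1}c_1(E,b^{-1}h^E)\wedge\alpha^{k-1}+O(p^{-2}).\tag{1}
$$
*The term in $1/p$ is absent when $k=0$.*

This contains both assertions of the main theorem of Bayraktar, Coman, Liu and Marinescu [1, Theorem 1.1], where $\omega$ is Kähler and $r\le n$. Their first assertion is the leading term of (1), with error $O(1/p)$. Their second is (1) in the case $\omega=\alpha$, where $b=1$.

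### Previous results and proofs

For trivial $E$ of rank one, convergence is due to Tian [18] in $C^2$ and to Ruan [17] in $C^\infty$; see also Bouche [5]. The case $k=1$ with arbitrary $E$ is treated in [16, Theorem 5.1.17], and all $k$ in [1]. The sequel [2] allows Hermitian $\omega$, shortens the curvature computation of [1], and obtains a complete expansion with three explicit coefficients. In particular, (1) is known.

Both [1] and [2] take all their analysis from the $C^\infty$ expansion of the Bergman kernel. That expansion has several proofs:

- Catlin [6] and Zelditch [19] use the Boutet de Monvel–Sjöstrand parametrix.
- Dai–Liu–Ma [7] and Ma–Marinescu [16] use rescaled heat kernels and resolvents.
- Berman–Berndtsson–Sjöstrand [3] construct approximate reproducing kernels by a symbol calculus.
- Liu–Lu [14] use peak sections of all orders.
- Hezari–Kelleher–Seto–Xu [11] solve a recursion for a perturbed Bargmann–Fock kernel and then estimate the remainders.

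The last three are the most elementary routes I know.

### What is new

The contribution is the proof, which occupies Sections 2–4 and quotes no Bergman kernel asymptotics. It needs no approximate kernel, no peak sections and no recursion. The potential of $L$ is expanded only through its cubic term, whatever the value of $\ell$.

The step I believe to be new is Lemma 3. We solve the minimal extension problem exactly on a ball of radius $p^{-1/3}$, by completing a square, and differentiate the resulting formula with respect to the centre. These derivatives cost no power of $p$. Section 5, which is not needed for Theorem 1, shows that the same formula also gives the existence of the complete expansion.

The surrounding ideas are known. Gaussian models and block inversion of Gram matrices belong to the peak section method [18, 15, 14]. Shrinking balls and parity are used in [11], and the base point is treated as a parameter in [7, 16, 14, 11]. The weighted estimate in Lemma 4 is the Donnelly–Fefferman argument [10] in the form given by Berndtsson–Charpentier [4]; see also Delin [8].

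### The one quoted result

**Hörmander's estimate** ([12]; for vector bundles, [9, Théorème 4.1]). *Let $(X,\omega)$ be compact Kähler and let $F$ be a Hermitian holomorphic vector bundle. Suppose that $iR^{F\otimes\det TX}\ge\kappa\,\omega\otimes\mathrm{Id}$ in the sense of Nakano, for a constant $\kappa>0$. Then every smooth section $u$ of $F$ that is orthogonal to $H^0(X,F)$ satisfies*
$$\kappa\|u\|^2\le\|\bar\partial u\|^2.\tag{2}$$

This is the usual bound for the solution of least norm of a $\bar\partial$-equation.

## 2. Reduction to a matrix estimate

Replacing $(\omega,h^E)$ by $(\alpha,b^{-1}h^E)$, a device used in [16], changes neither the inner product on $V_p$ nor either side of (1). **We therefore assume that $\omega=\alpha$.**

Fix a coordinate ball $\Omega\subset X$ on which $L$ and $E$ have holomorphic frames. A section of $L^p\otimes E$ becomes a column vector $s$, with
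$$|s|_h^2=s^*Hs\,e^{-p\varphi},\qquad \omega=\tfrac{i}{2\pi}\partial\bar\partial\varphi ,$$
where $H$ is the matrix of $h^E$.

**Conventions.** All estimates are uniform for $x$ in any compact subset of $\Omega$, with $p$ large depending on that subset. We write $F=O_\infty(q)$ if $F$ and each of its derivatives in the real coordinates of $x$ are $O(q)$. Other variables are held fixed, and the constants may depend on the derivative. A quantity is *negligible* if it is $O(p^{-N})$ for every $N$.

We use two facts of linear algebra. Let $e$ be a bounded linear map from a Hilbert space to $\mathbb C^r$, and let $K=ee^*$. Then
$$v^*Kv=\|e^*v\|^2=\sup_{\|s\|\le1}|v^*e(s)|^2 .\tag{3}$$
Moreover, $K$ is invertible exactly when $e$ is onto. In that case
$$v^*K^{-1}v=\min\{\|s\|^2:e(s)=v\},\tag{4}$$
the minimum being attained at $s=e^*K^{-1}v$.

We apply this to the normalized evaluation map
$$e_x(s)=p^{-n/2}e^{-p\varphi(x)/2}s(x).$$
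On $V_p$, with an orthonormal basis $(S_j)$, the matrix $e_xe_x^*$ is
$$K_p(x)=p^{-n}e^{-p\varphi(x)}\sum_jS_j(x)S_j(x)^*.\tag{5}$$

**Proposition 2.** $K_p=H^{-1}+O_\infty(1/p)$.

This is proved in Sections 3 and 4.

*Proof of Theorem 1, given Proposition 2.* By compactness it suffices to work in $\Omega$. For large $p$ the matrix $K_p$ is invertible. Hence evaluation is onto, and $\Phi_p$ is defined and holomorphic.

The dual of the annihilator of $\ker e_x$ is $V_p/\ker e_x$, with the quotient norm. So evaluation identifies $\Phi_p^*\mathcal T^*$ holomorphically with $L^p\otimes E$. By (4), the matrix of the induced metric is
$$M=p^{-n}e^{-p\varphi}K_p^{-1}=p^{-n}e^{-p\varphi}\bigl(H+O_\infty(1/p)\bigr).$$
Its curvature $R=\bar\partial(M^{-1}\partial M)$ therefore satisfies
$$\frac1p\cdot\frac{i}{2\pi}R=\omega\,I+\frac1p\cdot\frac i{2\pi}R^E+O_\infty(p^{-2}).$$
The left side of (1) is the sum of the principal $k\times k$ minors of this matrix. There are $\binom rk$ such minors, and each diagonal entry occurs in $\binom{r-1}{k-1}$ of them. A term containing one off-diagonal entry contains at least two, and is thus $O_\infty(p^{-2})$. This gives (1). ∎

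## 3. The problem on a small ball

Choose $a(x)\in GL_n(\mathbb C)$, smooth in $x$, so that the substitution $y=x+a(x)z$ turns the Levi form of $\varphi$ at $x$ into $\pi|z|^2$. One can take $\sqrt\pi$ times the inverse square root of the matrix of that form. Taylor's formula gives
$$\varphi(x+a(x)z)=2\operatorname{Re}g_x(z)+\pi|z|^2+\psi(x,z),\qquad \psi=O_\infty(|z|^3).$$
Here $g_x$ is a holomorphic polynomial of degree at most two with $g_x(0)=\varphi(x)/2$, and $\psi$ is smooth.

At $z=0$ we have $\omega=\frac i2\sum dz_j\wedge d\bar z_j$. Hence $dv=\rho(x,z)\,d\lambda(z)$, where $\lambda$ is Lebesgue measure, $\rho$ is smooth and $\rho(x,0)=1$. Put
$$G(x,z)=\rho(x,z)\,H(x+a(x)z),\qquad W_x(z)=e^{-p\psi(x,z)}G(x,z),$$
and
$$\mathbb B=\{|z|<p^{-1/3}\},\qquad U_x=x+a(x)\mathbb B,\qquad d\gamma=p^ne^{-\pi p|z|^2}d\lambda\ \text{ on }\mathbb B .$$

Holomorphic sections $s$ over $U_x$ correspond to holomorphic maps $f:\mathbb B\to\mathbb C^r$ by
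$$f(z)=p^{-n/2}e^{-pg_x(z)}s(x+a(x)z).$$
Under this correspondence,
$$e_x(s)=f(0),\qquad \|s\|^2_{U_x}=\int f^*W_xf\,d\gamma.\tag{6}$$
On the right-hand sides, $x$ now appears only in the weight $W_x$.

Let $K_p^{\rm loc}(x)$ be the matrix $e_xe_x^*$ for the Hilbert space of $L^2$ holomorphic sections over $U_x$.

**Lemma 3.** $K_p^{\rm loc}$ *is smooth in $x$, and* $K^{\rm loc}_p=H^{-1}+O_\infty(1/p)$.

*Proof.* **The weight.** On $\mathbb B$ we have $p\psi=O_\infty(p|z|^3)=O_\infty(1)$. Hence
$$W_x=O_\infty(1),\qquad W_x\ge cI\tag{7}$$
for a constant $c>0$.

Let $\psi_3$ be the cubic Taylor term of $\psi$ in $(z,\bar z)$, and let $G_1$ be the linear Taylor term of $G$. On $\mathbb B$,
$$e^{-p\psi}=1-p\psi_3+O_\infty(p|z|^4+p^2|z|^6),\qquad G=H(x)+G_1+O_\infty(|z|^2).$$
Put $\tau=|z|+p|z|^3$, which is at most $2$ on $\mathbb B$. Multiplying the two expansions gives
$$W_x=H(x)+W_x^{\rm odd}+O_\infty(\tau^2),\qquad W_x^{\rm odd}=G_1-p\psi_3H(x)=O_\infty(\tau),\tag{8}$$
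where $W_x^{\rm odd}$ is odd under $z\mapsto-z$.

The substitution $w=\sqrt p\,z$ shows that $1-\gamma(\mathbb B)$ is negligible and that $\int|z|^{2m}d\gamma=O(p^{-m})$. Thus
$$\int\tau^2\,d\gamma=O(1/p).\tag{9}$$

**Completing the square.** Let $\mathcal H_0\subset L^2(\gamma;\mathbb C^r)$ be the closed subspace of holomorphic maps vanishing at $0$. Let $\Pi$ be the orthogonal projection onto it. Neither depends on $x$. Since $\gamma$ is radial, the mean value property shows that $\Pi$ annihilates constants.

Write $f=v+u$, with $v=f(0)$ and $u\in\mathcal H_0$. Then
$$\int f^*W_xf\,d\gamma=v^*Av+2\operatorname{Re}\langle Bv,u\rangle+\langle Du,u\rangle,$$
where the matrix $A$ and the operators $B:\mathbb C^r\to\mathcal H_0$ and $D:\mathcal H_0\to\mathcal H_0$ are
$$A=\int W_x\,d\gamma,\qquad Bv=\Pi(W_xv)=\Pi\bigl((W_x-H(x))v\bigr),\qquad Du=\Pi(W_xu).$$
By (7), $D\ge c$. The minimum over $u$ is therefore attained at $u=-D^{-1}Bv$, and (4) and (6) give
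$$\boxed{\,K_p^{\rm loc}(x)^{-1}=A-B^*D^{-1}B.\,}\tag{10}$$

**Estimates.** For fixed $p$, the weight is smooth in $(x,z)$ up to the boundary of $\mathbb B$. So $A$, $B$ and $D$ are smooth in $x$ in operator norm, and their derivatives are obtained by differentiating the weight. The odd term in (8) has integral zero, and $\|\Pi\|\le1$. Hence (7)–(9) give
$$A=H+O_\infty(1/p),\qquad B=O_\infty(p^{-1/2}),\qquad D=O_\infty(1).$$
Since $\|D^{-1}\|\le1/c$, repeated use of $(D^{-1})'=-D^{-1}D'D^{-1}$ gives $D^{-1}=O_\infty(1)$. The right side of (10) is therefore $H+O_\infty(1/p)$. Inverting it proves the lemma. ∎

## 4. From the ball to the manifold

Proposition 2 follows from Lemma 3 and the next lemma.

**Lemma 4.** $K_p-K_p^{\rm loc}$ *and all its derivatives are negligible.*

*Proof.* Let $\Delta_x$ be the Euclidean ball with centre $x$ and radius $1/p$. The oscillation of $p\varphi$ on $\Delta_x$ is bounded. So for every section $s$ holomorphic on $\Delta_x$, Cauchy's estimates give
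$$e^{-p\varphi(x)/2}|\partial^\mu s(x)|\le C_\mu\,p^{n+|\mu|}\|s\|_{\Delta_x}.\tag{11}$$

**The uniform estimate.** Fix a smooth function $\chi_0:\mathbb C^n\to[0,1]$ with compact support in $\{|z|<1\}$ and equal to $1$ on $\{|z|\le1/2\}$. In the coordinate $z$ on $U_x$, put
$$\chi=\chi_0(p^{1/3}z),\qquad\eta=p^{1/8}\chi_0(2p^{1/3}z),$$
and extend both functions by zero to $X$. Then $\eta=0$ wherever $\bar\partial\chi\ne0$, and
$$|\bar\partial\chi|^2\le Cp^{2/3},\qquad|\bar\partial\eta|^2+|\partial\bar\partial\eta|\le Cp^{11/12}.$$

Let $s$ be holomorphic on $U_x$ with $\|s\|_{U_x}\le1$. Decompose
$$\chi s=S+u,\qquad S\in V_p,\quad u\perp V_p .$$
Then $\|S\|\le1$, the section $u$ is smooth, and $\bar\partial u=s\,\bar\partial\chi$.

Multiply the metric of $F=L^p\otimes E$ by $e^{-\eta}$. For the new metric, $e^\eta u$ is orthogonal to $V_p$, and for large $p$
$$iR^{F\otimes\det TX}=(2\pi p\,\omega+i\partial\bar\partial\eta)\otimes\mathrm{Id}+iR^{E\otimes\det TX}\ge p\,\omega\otimes\mathrm{Id}.$$
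Apply (2) to $e^\eta u$. In terms of the original metric $h$, this gives
$$
p\int_X|u|_h^2e^\eta dv\le\int_X|s\,\bar\partial\chi+u\,\bar\partial\eta|_h^2\,e^\eta dv
\le Cp^{2/3}+Cp^{11/12}\int_X|u|_h^2e^\eta dv .
$$
Absorbing the last term, we obtain $\int_X|u|_h^2e^\eta dv\le1$ for large $p$.

On $\Delta_x$ we have $\chi=1$ and $\eta=p^{1/8}$. So $u=s-S$ is holomorphic there, and $\|u\|^2_{\Delta_x}\le e^{-p^{1/8}}$. By (11),
$$|e_x(s)-e_x(S)|\le\delta_p:=Cp^{n/2}e^{-p^{1/8}/2}.$$
For every unit vector $v\in\mathbb C^r$, formula (3) now gives
$$(v^*K_pv)^{1/2}\le(v^*K_p^{\rm loc}v)^{1/2}\le(v^*K_pv)^{1/2}+\delta_p .$$
The first inequality holds because restriction to $U_x$ does not increase norms. Since $K_p^{\rm loc}$ is bounded by Lemma 3, the Hermitian matrix $Z_p=K_p-K_p^{\rm loc}$ is negligible.

**Derivatives.** Inequality (11) bounds the norm of each component of the linear map $S\mapsto\partial^\mu S(x)$ on $V_p$. Hence
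$$e^{-p\varphi(x)}\sum_j|\partial^\mu S_j(x)|^2\le C_\mu'\,p^{2n+2|\mu|}.$$
By (5), Leibniz's rule and the Cauchy–Schwarz inequality, the derivatives of $K_p$ of order $m$ are $O(p^{n+m})$. By Lemma 3, the same holds for $Z_p$.

For a real coordinate derivative, Taylor's formula gives Landau's inequality [13]
$$|Z_p'(x)|\le\frac2\varepsilon\sup|Z_p|+\frac\varepsilon2\sup|Z_p''| ,$$
with suprema over a segment of length $\varepsilon$ starting at $x$. Take $\varepsilon=p^{-N}$. The first term is negligible, and the second is $O(p^{n+2-N})$. Since $N$ is arbitrary, $Z_p'$ is negligible. Repeating the argument treats every derivative. ∎

This completes the proof of Theorem 1.

## 5. Complement: the complete expansion

Formula (10) also recovers the existence of the complete expansions of [6, 19, 16] and of [2]. We do not rederive the formulas for the higher coefficients given in those works.

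**Proposition 5.** *The matrices $K_p$ and the forms $p^{-k}\Phi_p^*c_k(\mathcal T^*,h^{\mathcal T^*})$ have complete asymptotic expansions in powers of $1/p$, in the $C^\infty$ topology.*

*Proof.* By Lemma 4 and the curvature formula in Section 2, it suffices to expand (10). Put $t=p^{-1/2}$ and $z=tw$. Then $\gamma$ becomes $e^{-\pi|w|^2}d\lambda(w)$ restricted to $\{|w|<p^{1/6}\}$. Each of its moments is a constant plus a negligible term.

Call a family $f_{p,x}\in L^2(\gamma;\mathbb C^r)$ *admissible* if, for every $N$,
$$f_{p,x}=\sum_{j<N}t^jf_j+O_\infty(t^N)\quad\text{in }L^2(\gamma).$$
Here each $f_j$ is required to be a polynomial in $(w,\bar w)$ with $f_j(-w)=(-1)^jf_j(w)$, whose coefficients are smooth in $x$ and independent of $p$. The integral of an admissible family has an expansion in even powers of $t$.

*Multiplication by $W_x$ preserves admissibility.* We have $W_x=e^{-t^{-2}\psi(x,tw)}G(x,tw)$, and
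$$t^{-2}\psi(x,tw)=\int_0^1(1-\sigma)\,(d_z^2\psi)(x,\sigma tw)(w,w)\,d\sigma .$$
Let $t$ vary in $[0,p^{-1/2}]$, with $|w|<p^{1/6}$. The last expression is $O_\infty(1)$, and its $j$-th derivative in $t$ is $O_\infty(|w|^{j+2})$. Taylor's formula in $t$ therefore gives
$$W_x=\sum_{j<N}t^jW^{(j)}+O_\infty\bigl(t^N(1+|w|)^{3N}\bigr),\qquad W^{(0)}=H(x).$$
The $W^{(j)}$ are polynomials. They have parity $j$, by invariance under $(t,w)\mapsto(-t,-w)$. Together with (7), this proves the claim.

*The projection $\Pi$ preserves admissibility.* It is a contraction, it is independent of $x$, and it acts componentwise. The nonconstant holomorphic monomials form an orthogonal basis for each component of $\mathcal H_0$. Hence
$$\Pi(w^\mu\bar w^\nu)=\frac{\int|w^\mu|^2d\gamma}{\int|w^{\mu-\nu}|^2d\gamma}\,w^{\mu-\nu}\qquad\text{if }\mu-\nu\in\mathbb Z_{\ge0}^n\setminus\{0\},$$
and $\Pi(w^\mu\bar w^\nu)=0$ otherwise. This preserves parity, and the ratio is a constant plus a negligible term.

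Now put $Qf=\Pi\bigl(f-H(x)^{-1}W_xf\bigr)$. For $v\in\mathbb C^r$, the family $Q^jv$ is admissible. Since $W^{(0)}=H(x)$, its expansion has no terms below $t^j$. We have $Bv=-HQv$, and $D=H(I-Q)$ on $\mathcal H_0$. So for $N\ge1$ the minimizer in Lemma 3 is
$$v-D^{-1}Bv=\sum_{j<N}Q^jv+D^{-1}HQ^Nv=\sum_{j<N}Q^jv+O_\infty(t^N).$$
Finally, $B^*u=\int W_xu\,d\gamma$, so
$$(A-B^*D^{-1}B)v=\sum_{j<N}\int W_x\,Q^jv\,d\gamma+O_\infty(t^N).$$
Each integral has an expansion in powers of $t^2=1/p$, and $N$ is arbitrary. The coefficients of the resulting expansion of the Chern forms agree on overlapping charts, by uniqueness of asymptotic expansions. ∎

## References

1. T. Bayraktar, D. Coman, B. Liu, G. Marinescu, *Tian's theorem for Grassmannian embeddings and degeneracy sets of random sections*, arXiv:2504.19731 (2025).
2. T. Bayraktar, D. Coman, B. Liu, G. Marinescu, *Asymptotic expansion of induced Grassmannian Chern forms and distribution of random degeneracy sets*, arXiv:2607.11489 (2026).
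3. R. Berman, B. Berndtsson, J. Sjöstrand, *A direct approach to Bergman kernel asymptotics for positive line bundles*, Ark. Mat. 46 (2008), 197–217.
4. B. Berndtsson, Ph. Charpentier, *A Sobolev mapping property of the Bergman kernel*, Math. Z. 235 (2000), 1–10.
5. T. Bouche, *Convergence de la métrique de Fubini–Study d'un fibré linéaire positif*, Ann. Inst. Fourier 40 (1990), 117–130.
6. D. Catlin, *The Bergman kernel and a theorem of Tian*, in Analysis and Geometry in Several Complex Variables (Katata, 1997), Birkhäuser, 1999, 1–23.
7. X. Dai, K. Liu, X. Ma, *On the asymptotic expansion of Bergman kernel*, J. Differential Geom. 72 (2006), 1–41.
8. H. Delin, *Pointwise estimates for the weighted Bergman projection kernel in $\mathbb C^n$, using a weighted $L^2$ estimate for the $\bar\partial$ equation*, Ann. Inst. Fourier 48 (1998), 967–997.
9. J.-P. Demailly, *Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète*, Ann. Sci. École Norm. Sup. (4) 15 (1982), 457–511.
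10. H. Donnelly, C. Fefferman, *$L^2$-cohomology and index theorem for the Bergman metric*, Ann. of Math. 118 (1983), 593–618.
11. H. Hezari, C. Kelleher, S. Seto, H. Xu, *Asymptotic expansion of the Bergman kernel via perturbation of the Bargmann–Fock model*, J. Geom. Anal. 26 (2016), 2602–2638.
12. L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.
13. E. Landau, *Einige Ungleichungen für zweimal differentiierbare Funktionen*, Proc. London Math. Soc. (2) 13 (1914), 43–49.
14. C.-J. Liu, Z. Lu, *Abstract Bergman kernel expansion and its applications*, Trans. Amer. Math. Soc. 368 (2016), 1467–1495.
15. Z. Lu, *On the lower order terms of the asymptotic expansion of Tian–Yau–Zelditch*, Amer. J. Math. 122 (2000), 235–273.
16. X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Progr. Math. 254, Birkhäuser, 2007.
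17. W.-D. Ruan, *Canonical coordinates and Bergman metrics*, Comm. Anal. Geom. 6 (1998), 589–631.
18. G. Tian, *On a set of polarized Kähler metrics on algebraic manifolds*, J. Differential Geom. 32 (1990), 99–130.
19. S. Zelditch, *Szegő kernels and a theorem of Tian*, Internat. Math. Res. Notices 1998, no. 6, 317–331.
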